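# Calderón commutators from Plancherel's theorem and the maximal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Muscalu's theorem that the $d$-th Calderón commutator maps $L^{p_0}\times\dots\times L^{p_d}$ to $L^p$ with norm growing polynomially in $d$. The proof treats all exponents at once and gives linear growth. Beyond integration theory, it uses only Plancherel's theorem and the Hardy–Littlewood maximal theorem.

## 1. Introduction

Functions are complex valued on $\mathbb R$, and $[x,y]$ is the closed interval between $x$ and $y$, in either order. The mean of $h$ over this interval is
$$\langle h\rangle(x,y)=\int_0^1h(x+s(y-x))\,ds .$$
For $d\ge1$ and Schwartz functions, the $d$-th Calderón commutator is
$$C_d(f,a_1,\dots,a_d)(x)=\mathrm{p.v.}\int\prod_{j=1}^d\langle a_j\rangle(x,y)\,\frac{f(y)}{x-y}\,dy. \tag{1}$$
Up to the factor $-i\pi$, this is the multiplier operator with symbol $\int_{[0,1]^d}\operatorname{sgn}(\xi+\alpha_1\xi_1+\dots+\alpha_d\xi_d)\,d\alpha$. When all $a_j=A'$, its kernel is $(A(x)-A(y))^d/(x-y)^{d+1}$.

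For $\varepsilon>0$ put
$$k_\varepsilon(t)=\frac{t}{\max(t^2,\varepsilon^2)},\qquad K(x,y)=k_\varepsilon(x-y)\prod_{j=1}^d\langle a_j\rangle(x,y),$$
and define the truncation $C_d^\varepsilon(f,a_1,\dots,a_d)(x)=\int K(x,y)f(y)\,dy$. Primes on exponents denote conjugates.

**Theorem.** *Let $1<p_0,\dots,p_d\le\infty$ and $1\le p<\infty$ satisfy $1/p=\sum_j1/p_j$, and let $l$ be the number of finite $p_j$. For $f\in L^{p_0}$, $a_j\in L^{p_j}$ and $\varepsilon>0$,*
$$\|C_d^\varepsilon(f,a_1,\dots,a_d)\|_p\le 432\,d\,(l+1)\,p\,p_0'\cdots p_d'\;\|f\|_{p_0}\prod_{j=1}^d\|a_j\|_{p_j}. \tag{2}$$
*As $\varepsilon\to0$, these functions converge in $L^p$. The limit extends (1) and satisfies the same bound.*

Since $p\le\prod_{p_j<\infty}p_j$, this contains Theorem 1.1 of Muscalu [M2], with $C(d)=432d$, $C(l)=l+1$, $C(q)=qq'$ for finite $q$, and $C(\infty)=1$. The cases $p=1$ and $f\in L^\infty$ are included.

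### Previous results

Calderón [C] treated $d=1$. For bounded symbols $a_j$, Coifman, McIntosh and Meyer [CMM] proved growth $O(d^4)$ and deduced the boundedness of the Cauchy integral on Lipschitz graphs. Christ and Journé [CJ] improved the growth to $O(d^{1+\delta})$ for every $\delta>0$.

The shortest arguments I know concern $L^2$ and bounded symbols.

- For the Cauchy integral, Coifman, Jones and Semmes [CJS] use complex-analytic square functions or an adapted Haar system. Melnikov and Verdera [MV], [V] use Menger curvature followed by Calderón–Zygmund theory.
- For a single real symbol, Hernández, Mateu and Prat [HMP1] prove growth $O(d)$ by three-point symmetrization and the $T(1)$ theorem. This bound had been announced by Mateu and Verdera; see [V].
- In that same case, [HMP2] obtains the optimal growth $O(1)$, taking the Coifman–McIntosh–Meyer theorem as an input. We do not recover that refinement.

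For general exponents, Duong, Grafakos and Yan [DGY] use a multilinear Calderón–Zygmund theory for rough kernels, with constants exponential in $d$. Muscalu [M1], [M2] obtains polynomial growth through paraproduct decompositions, shifted square and maximal functions, and quasi-Banach interpolation. Seeger, Smart and Street [SSS] obtain $O(d^2\log^3(2+d))$ as part of a much more general theory.

### What is new

The main new step is the three-term identity (5) below. It splits the form $\int g\,C_d^\varepsilon(f,a_1,\dots,a_d)$ into one term that vanishes by antisymmetry and two $\dot H^{1/2}$ pairings. The product rule in $\dot H^{1/2}$ then gives the factor $d$. One decomposition along the level sets of maximal functions gives all exponents simultaneously.

The proof uses no $T(1)$ or $T(b)$ theorem, BMO, Carleson measures, Littlewood–Paley theory, interpolation, complex analysis or curvature. It does not assume the boundedness of any singular integral. To my knowledge, linear growth for all these exponents and for distinct complex symbols is also new.

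Several ingredients are borrowed, and are proved here in full. Lemma 1(c) is the Fourier identity of [MV]. The $\dot H^{1/2}$ norm of $\langle a\rangle^d$ also appears in [HMP1, §2]. Lemma 3 uses the classical Calderón–Zygmund decomposition and Marcinkiewicz integral; compare [CP]. The level-set summation is modelled on the atomic decomposition of tent spaces [CMS].

### Notation

Let $Mh(x)=\sup_{t\ne0}\langle|h|\rangle(x,x+t)$. This function is lower semicontinuous, and it dominates the mean of $|h|$ over every closed interval containing $x$. The Hardy–Littlewood maximal theorem [Z, Ch. I, §13] states that
$$\|Mh\|_q\le2^{1/q}q'\,\|h\|_q,\qquad 1<q\le\infty. \tag{3}$$

Differentiating $(y-x)\langle h\rangle=\int_x^yh$ gives, almost everywhere,
$$h(y)-\langle h\rangle=(y-x)\,\partial_y\langle h\rangle,\qquad h(x)-\langle h\rangle=(x-y)\,\partial_x\langle h\rangle. \tag{4}$$

The kernel $K$ is antisymmetric. Given one more function $g$ and a set $R\subset\mathbb R^2$, write
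$$\Lambda(R)=\iint_RK(x,y)f(y)g(x)\,dy\,dx .$$
We call $f,g,a_1,\dots,a_d$ the *data*.

## 2. Bounded data

For functions $\phi$ of one variable and $W$ of two variables, define the seminorms
$$S(\phi)^2=\frac1{2\pi}\iint\frac{|\phi(y)-\phi(z)|^2}{(y-z)^2}\,dy\,dz,\qquad \|W\|_*^2=\int S\big(W(x,\cdot)\big)^2dx .$$
The first is the $\dot H^{1/2}$ seminorm, and it is invariant under affine changes of variable. With $\hat\phi(\xi)=\int\phi(y)e^{-2\pi iy\xi}dy$, Plancherel's theorem gives
$$S(\phi)^2=\int2\pi|\xi|\,|\hat\phi(\xi)|^2d\xi\qquad(\phi\in L^2).$$

**Lemma 1.**

(a) *If $\phi,\psi,\psi'\in L^2$, then $\left|\int\phi\,\psi'\right|\le S(\phi)S(\psi)$.*

(b) *$S(\phi\psi)\le\|\phi\|_\infty S(\psi)+\|\psi\|_\infty S(\phi)$.*

(c) *If $h\in L^2$, then $\|\langle h\rangle\|_*=\sqrt\pi\,\|h\|_2$.*

*Proof.* Part (a) follows from Plancherel and Cauchy–Schwarz, and (b) from the triangle inequality.

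For (c), let $\sigma(t)=\int_0^1e^{2\pi ist}ds$. Then $\hat\sigma=\mathbf 1_{[0,1]}$, so $S(\sigma)^2=\pi$. The Fourier transform of $x\mapsto\langle h\rangle(x,x+t)$ is $\sigma(t\xi)\hat h(\xi)$. Plancherel in $x$ and the dilation invariance of $S$ give
$$\|\langle h\rangle\|_*^2=\int|\hat h(\xi)|^2\,S\big(\sigma(\xi\,\cdot)\big)^2d\xi=\pi\|h\|_2^2.\qquad\blacksquare$$

**Lemma 2.** *If the data are bounded by $1$ in modulus on a compact interval $Q$, then $|\Lambda(Q\times Q)|\le22\,d\,|Q|$.*

*Proof.* Only values on $Q$ matter, so set the data to zero outside $Q$. Since $K$ is bounded, approximation in $L^1$ lets us assume that $f$ and $g$ are also smooth. Put
$$F=\langle f\rangle,\qquad G=\langle g\rangle,\qquad U=(x-y)K .$$
These functions are symmetric and bounded by $1$. Write
$$f(y)g(x)=FG+F\,(g(x)-G)+g(x)\,(f(y)-F).$$
Multiplying by $K$ and using (4), we get
$$\boxed{\;K\,f(y)g(x)=KFG+UF\,\partial_xG-g(x)\,U\,\partial_yF.\;} \tag{5}$$

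Every term is integrable on $\mathbb R^2$. Indeed, $|KF|\le|Q|/\max((x-y)^2,\varepsilon^2)$ and $\int|G(x,x+t)|\,dx\le|Q|$ for each $t$. So $KFG$ and $KFg(x)$ are integrable, as is $Kf(y)g(x)$. The remaining terms are differences of these.

The term $KFG$ is antisymmetric, so its integral is zero. In the next term, interchange the names $x$ and $y$. This gives
$$\Lambda(Q\times Q)=\int\left(\int UF\,\partial_yG\,dy-g(x)\int U\,\partial_yF\,dy\right)dx .$$
For fixed $x$, the functions $U,F,G,\partial_yF,\partial_yG$ are bounded and $O(1/|y|)$, hence in $L^2(dy)$. Lemma 1(a) and Cauchy–Schwarz in $x$ yield
$$|\Lambda(Q\times Q)|\le\|UF\|_*\|G\|_*+\|U\|_*\|F\|_* . \tag{6}$$

Let $\kappa=\sqrt{\pi|Q|}$. By Lemma 1(c), each of $\|F\|_*$, $\|G\|_*$, $\|\langle a_j\rangle\|_*$ is at most $\kappa$.

Next, $U=\chi(x-y)\prod_j\langle a_j\rangle$, where $\chi(t)=\min(1,t^2/\varepsilon^2)$. We have $S(\chi)^2=4/\pi$: after scaling to $\varepsilon=1$, the square $[-1,1]^2$ contributes $8/3$ to the double integral and its complement contributes $16/3$. Also
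$$\prod_j|\langle a_j\rangle|\le\langle\mathbf 1_Q\rangle\le w(x):=\frac{|Q|}{|Q|+\operatorname{dist}(x,Q)},\qquad\|w\|_2^2=3|Q|.$$
Lemma 1(b) therefore gives
$$\|U\|_*\le d\kappa+S(\chi)\|w\|_2\le(d+2)\kappa,\qquad\|UF\|_*\le(d+3)\kappa .$$
So (6) is at most $(2d+5)\pi|Q|\le22\,d\,|Q|$. $\blacksquare$

## 3. Data with bounded averages

**Lemma 3.** *Let $Q$ be a compact interval, and let $E\subset Q$ be a closed set containing both endpoints of $Q$. Put*
$$R=R(Q,E)=\{(x,y)\in Q\times Q:[x,y]\cap E\ne\emptyset\}.$$
*If $Mh\le1$ on $E$ for each of the data $h$, then $|\Lambda(R)|\le54\,d\,|Q|$.*

*Proof.* Call the components $J$ of $Q\setminus E$ *gaps*, so that $R=(Q\times Q)\setminus\bigcup_J(J\times J)$. Let $\delta(x)=\operatorname{dist}(x,E)$. Each datum $h$ satisfies
$$\int_I|h|\le|I|\quad\text{for every closed interval $I\subset Q$ that meets $E$.} \tag{7}$$

Define $\tilde h$ on $Q$ to equal $h$ on $E$, and to equal the mean of $h$ over $J$ on each gap $J$. By (7) and Lebesgue differentiation, $|\tilde h|\le1$ almost everywhere. The primitive $B_h(x)=\int_{\min Q}^x(h-\tilde h)$ vanishes on $E$. Integrating from the nearest point of $E$ and using (7), we get
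$$|B_h|\le2\delta. \tag{8}$$

Let $\tilde K$ be the kernel built from the $\tilde a_j$. On each $J\times J$, the function $\tilde K\tilde f(y)\tilde g(x)$ is a constant multiple of $k_\varepsilon(x-y)$, so its integral there is zero. Hence Lemma 2 gives
$$\left|\iint_R\tilde K\,\tilde f(y)\tilde g(x)\right|\le22\,d\,|Q|. \tag{9}$$
It remains to integrate over $R$ the difference $Kf(y)g(x)-\tilde K\tilde f(y)\tilde g(x)$, which equals
$$(K-\tilde K)f(y)g(x)+\tilde K\,B_f'(y)\,g(x)+\tilde K\,\tilde f(y)\,B_g'(x). \tag{10}$$

One estimate handles all three terms: if $u$ and $v$ satisfy (7), then
$$\iint_R\frac{\delta(y)}{(x-y)^2}\,|u(x)|\,|v(y)|\,dx\,dy\le2|Q|. \tag{11}$$
To prove it, fix $y$ in a gap $(b,c)$; other points $y$ contribute nothing. Then $x\le b$ or $x\ge c$. Writing $(x-y)^{-2}=\int_x^\infty2(s-y)^{-3}ds$ for $x\ge c$, and using Fubini and (7), we get
$$\int_{Q\cap[c,\infty)}\frac{|u(x)|}{(x-y)^2}\,dx\le\int_c^\infty\frac{2(s-c)}{(s-y)^3}\,ds=\frac1{c-y}\le\frac1{\delta(y)} .$$
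The same bound holds for $x\le b$, and $\int_Q|v|\le|Q|$. This proves (11). Since $R$ is symmetric, (11) also holds with $\delta(x)$ in place of $\delta(y)$.

*First term of (10).* On $R$, all the means $\langle a_j\rangle$ and $\langle\tilde a_j\rangle$ are bounded by $1$. Moreover,
$$\langle a_j\rangle-\langle\tilde a_j\rangle=\frac{B_{a_j}(x)-B_{a_j}(y)}{x-y}.$$
Changing one factor at a time and using (8) gives
$$|K-\tilde K|\le2d\,\frac{\delta(x)+\delta(y)}{(x-y)^2}.$$
By (11), this term contributes at most $8d|Q|$.

*Second and third terms of (10).* By (4), $|\partial_y\langle\tilde a_j\rangle|\le2/|x-y|$. Thus $\tilde K(x,\cdot)$, with value $0$ at $y=x$, is Lipschitz on $Q$, and
$$|\partial_y\tilde K|\le\frac{2d+1}{\max((x-y)^2,\varepsilon^2)}\le\frac{3d}{(x-y)^2}.$$
The section $R_x=\{y:(x,y)\in R\}$ is either $Q$ or $Q$ minus one gap. Its boundary points lie in $E$, where $B_f=0$. Integration by parts and (8) give
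$$\left|\int_{R_x}\tilde K\,B_f'(y)\,dy\right|\le6d\int_{R_x}\frac{\delta(y)}{(x-y)^2}\,dy .$$
Multiply by $|g(x)|$, integrate, and apply (11) with $u=g$ and $v=1$. The second term contributes at most $12d|Q|$. So does the third, by the same argument with $x$ and $y$ interchanged and $u=\tilde f$.

Together with (9), the total is at most $(22+8+12+12)\,d\,|Q|$. $\blacksquare$

## 4. Proof of the theorem

### The bound (2)

The integral defining $C_d^\varepsilon$ converges absolutely wherever all $Ma_j(x)$ are finite, hence almost everywhere. If $p_0<\infty$, this holds because $k_\varepsilon\in L^{p_0'}$. Otherwise some other $p_j$ is finite, and $|\langle a_j\rangle|\le\|a_j\|_{p_j}|x-y|^{-1/p_j}$ supplies the decay.

By Fatou's lemma we may therefore assume that $f$ has compact support. By duality it suffices to estimate $\Lambda(\mathbb R^2)$ for compactly supported $g\in L^{p'}$. This double integral converges absolutely by Hölder's inequality, since $|K|\le\varepsilon^{-1}\prod_jMa_j(x)$.

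Write $(h_0,\dots,h_{d+1})=(f,a_1,\dots,a_d,g)$ and $p_{d+1}=p'$, so that $\sum_{j=0}^{d+1}1/p_j=1$. We may assume that no $h_j$ is zero, and normalize so that $\|Mh_j\|_{p_j}=1$ for every $j$. Put
$$H=\sum_{j:\,p_j<\infty}(Mh_j)^{p_j}.$$
This function is positive and lower semicontinuous, and $\int H\le l+1$. Apart from the diagonal, the plane is partitioned by the sets
$$R_n=\Big\{(x,y):2^n<\min_{[x,y]}H\le2^{n+1}\Big\},\qquad n\in\mathbb Z.$$

The set $\Omega_n=\{H>2^n\}$ is open and has finite measure. Let $Q$ be the closure of one of its components. Then $E=Q\cap\{H\le2^{n+1}\}$ is closed and contains the endpoints of $Q$. Up to a null set, $R_n$ is the disjoint union of the corresponding sets $R(Q,E)$.

On $E$ we have $Mh_j\le2^{(n+1)/p_j}$ for every $j$, including those with $p_j=\infty$. The product of these bounds is $2^{n+1}$. Apply Lemma 3 to the functions $2^{-(n+1)/p_j}h_j$ and sum over $Q$:
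$$|\Lambda(R_n)|\le54\,d\;2^{n+1}|\Omega_n|.$$
Since $\sum_n2^{n+1}\mathbf 1_{\Omega_n}\le4H$, summing over $n$ gives $|\Lambda(\mathbb R^2)|\le216\,d\,(l+1)$. Undoing the normalization and using (3), we obtain
$$|\Lambda(\mathbb R^2)|\le216\,d\,(l+1)\prod_{j=0}^{d+1}\|Mh_j\|_{p_j}\le432\,d\,(l+1)\prod_{j=0}^{d+1}p_j'\,\|h_j\|_{p_j}.$$
As $p_{d+1}'=p$, this is (2).

### The limit

For Schwartz functions, $t\mapsto f(x-t)\prod_j\langle a_j\rangle(x,x-t)$ is Lipschitz, uniformly in $x$. The function $k_\varepsilon(t)-1/t$ is odd, is bounded by $1/|t|$, and vanishes for $|t|\ge\varepsilon$. Hence $C_d^\varepsilon-C_d=O(\varepsilon)$ uniformly in $x$. For functions in $C_c^\infty$ and $\varepsilon\le1$, this difference is supported in a fixed compact set, so it also tends to zero in $L^p$.

In general we must show that $D=(C_d^\varepsilon-C_d^\eta)(f,a_1,\dots,a_d)$ tends to zero in $L^p$ as $\varepsilon,\eta\to0$. By (2) and density, we may assume that the functions with finite exponents are bounded and supported in some interval $[-r,r]$. There is at least one such function.

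For $\varepsilon,\eta\le1$, a pair $(x,y)$ contributes to $D$ only if $|x-y|\le1$ and $[x,y]$ meets $[-r,r]$. So $D$ is unchanged if we set all the functions to zero outside $[-r-1,r+1]$. They then all belong to $L^{(d+1)p}$. Applying (2) with every $p_j=(d+1)p$, and density once more, reduces the claim to $C_c^\infty$, where it was just proved. $\blacksquare$

## 5. Complements

**The extension is the usual one.** The sharp truncation $|x-y|>\varepsilon$ of (1) differs from $C_d^\varepsilon$ by at most $2Mf\prod_jMa_j\in L^p$. Since $k_\varepsilon$ is odd, the difference tends to zero at common Lebesgue points of the functions. The sharp truncations therefore have the same $L^p$ limit.

In [M2, §2], the extension to $L^\infty$ is made one argument $h$ at a time, by writing $\int g\,C_d$ as the integral of $h$ against an $L^1$ function. This amounts to taking limits along uniformly bounded Schwartz functions $h_m\to h$ almost everywhere.

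Our extension has the same limits for $g\in C_c^\infty$. As above, we may assume that the functions with finite exponents are bounded and supported in $[-r,r]$. Split $C_d=C_d^1+(C_d-C_d^1)$. Dominated convergence applies to $\int g\,C_d^1$. The second part depends only on values in $[-r-1,r+1]$, where $h_m\to h$ in $L^{(d+1)p}$, so it converges by the theorem. Thus the two extensions agree.

**The Cauchy integral.** Let $A$ be real and Lipschitz. Put $\rho=1+\|A'\|_\infty^2$ and $b=1-(1+iA')/\rho$. Then $\|b\|_\infty^2\le1-1/\rho<1$, and we have the standard expansion
$$\frac1{x-y+i(A(x)-A(y))}=\frac1\rho\sum_{d\ge0}\frac{\langle b\rangle(x,y)^d}{x-y}.$$
The term $d=0$ is the kernel of $C_1(\,\cdot\,,1)$. By (2), the truncated operator series converges in norm on $L^p$ for $1<p<\infty$, uniformly in $\varepsilon$. This gives the Coifman–McIntosh–Meyer theorem for every Lipschitz constant.
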